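\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Co}{\mathrm{Co}_0}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\McL}{\mathrm{McL}}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}

\begin{document}
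\title[Symplectic autoequivalences]{The Conway group and derived categories of K3 surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite groups of symplectic autoequivalences of K3 surfaces in characteristic $p\ge 5$ which fix a stability condition in Bridgeland's component. No assumption is made on the order of the group or on the height of the surface. These are exactly the subgroups of the Conway group $\Co$ whose fixed lattice has rank at least $3$, or has rank $2$ and is anisotropic over $\bbQ_p$. Over the complex numbers the rank must be at least $4$. In particular, each of the simple groups $\McL$, $\HS$, $M_{23}$ and $U_6(2)$ occurs for an explicit set of primes of density $1/2$.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of S. Mukai \cite{Mu}, the finite groups of symplectic automorphisms of complex K3 surfaces are the subgroups of $M_{23}$ with at least $5$ orbits on $24$ letters. S. Kond\=o \cite{Ko} explained this by means of Niemeier lattices. I. Dolgachev and J. Keum \cite{DK} took up the problem in characteristic $p$ and isolated two sources of new groups. One is the \emph{wild} groups, those of order divisible by $p$, which exist only for $p\le 11$. The other is the \emph{superspecial} surface, the supersingular K3 surface of Artin invariant $1$, where tame groups with $4$ orbits become possible. H. Ohashi and M. Sch\"utt \cite{OS} determined all groups acting on that surface and showed that a tame group with $4$ orbits occurs exactly when a certain Legendre symbol is $-1$. Wild groups on other surfaces are treated one characteristic at a time in \cite{DK11}, \cite{WZ7} and \cite{C5}, for $p=11$, $7$ and $5$.

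A K3 surface $X$ has more symmetries than its automorphisms, namely the autoequivalences of its bounded derived category $D^b(X)$. Here a stability condition $\sigma$ in Bridgeland's component $\Stab^\dagger(X)$ plays the role of a polarization. The group $\Aut_s(X,\sigma)$ of symplectic autoequivalences fixing $\sigma$ is finite, and every finite symplectic group of automorphisms lies in such a group. Let $\Lambda$ be the Leech lattice and $\Co=O(\Lambda)$. Building on work of Gaberdiel, Hohenegger and Volpato \cite{GHV}, D. Huybrechts \cite{Huy} proved the derived form of Mukai's theorem: over $\bbC$, the subgroups of the groups $\Aut_s(X,\sigma)$ are the subgroups $G\subset\Co$ with $\rank\Lambda^G\ge4$.

In this paper we solve the same problem in every characteristic $p\ge5$, for tame and wild groups together. We prove (Theorem \ref{main}) that a finite group is contained in some $\Aut_s(X,\sigma)$ in characteristic $p$ if and only if it satisfies the following condition.

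\medskip
\begin{itemize}
\item[$(C_p)$] \emph{The group is isomorphic to a subgroup $G\subset\Co$ such that either $\rank\Lambda^G\ge3$, or $\rank\Lambda^G=2$ and $p$ does not split in $\bbQ(\sqrt{-\det\Lambda^G})$.}
\end{itemize}
\medskip

\noindent
Thus, as $p\ge 5$ varies, one obtains exactly the subgroups of $\Co$ which fix a plane pointwise. They include the McLaughlin group $\McL$ and the Higman--Sims group $\HS$, neither of which occurs over $\bbC$. The bound $p\le11$ for wild automorphisms becomes $p\le 23$, and this is attained.

The main difficulty is to show that a wild group embeds in $\Co$ at all. The method of \cite{GHV}, \cite{Huy}, \cite{OS} embeds the coinvariant lattice in the even unimodular lattice $\mathrm{II}_{1,25}$ and uses Conway's fundamental chamber. It requires a bound for the number of generators of the discriminant group. Over $\bbC$ the bound comes from the unimodularity of cohomology, and in \cite{OS} from the Artin invariant being $1$. Neither is available here. We bound the $p$-part by the action of a Sylow subgroup, which suffices for $p\ge7$. For $p=5$ we pass to an overlattice which may contain roots, as Wang and Zheng do in their study of $p$-root pairs \cite{WZ}. We show that the resulting map to $\Co$ has a $p$-group as its kernel, and that if this kernel is nontrivial then the group lies in $\HS$. A second difficulty is that on a surface of finite height a wild symplectic element can act nontrivially on the transcendental cohomology. For $p=5$ these groups also turn out to lie in $\HS$.

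For the converse we change the fixed lattice $\Lambda^G$ at the two places $p$ and $\infty$. Condition $(C_p)$ says precisely that this can be done, and the change turns the Leech lattice into the Mukai lattice of the superspecial surface. No Torelli theorem is needed to realize the resulting isometries.

In the last section we work out the examples, and show that some of the new groups, among them $\McL$, act on smooth projective symplectic varieties. We do not treat $p=2,3$, nor finite groups of autoequivalences which are not assumed to fix a stability condition.

\section{Symplectic autoequivalences}

Let $X$ be a K3 surface over an algebraically closed field $k$ of characteristic $p\ge5$, and let $W=W(k)$. For a lattice $L$ we put $A_L=L^*/L$, and we write $\ell_q(L)$ for the minimal number of generators of the $q$-part of $A_L$. If a group $G$ acts on $L$, then $L^G$ is the fixed lattice and $L_G=(L^G)^\perp$. A \emph{root} is a vector of square $2$ in a positive definite lattice, and of square $-2$ otherwise.

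The Mukai lattice is
$$N=\bbZ\oplus\NS(X)\oplus\bbZ,\qquad (r,l,s)^2=l^2-2rs.$$
It has signature $(2,\rho)$, where $\rho$ is the Picard number. Let $\calP_0^+\subset N\otimes\bbC$ be the set of vectors $\Omega$ which are orthogonal to no root and whose real and imaginary parts span a positive plane, oriented as for $\exp(iH)$ with $H$ ample. The central charge of a numerical stability condition $\sigma$ has the form $Z=(\Omega,-)$, and we put $\pi(\sigma)=\Omega$. Let $U(X)$ be the set of stability conditions over $\calP^+_0$ for which all skyscraper sheaves $\calO_x$ are stable of the same phase. It is open and connected, and $\Stab^\dagger(X)$ is the connected component containing it. We denote by $T_E$ the twist in a spherical object $E$.

\begin{theorem}[Bridgeland {\cite[\S\S8--13]{Br}}]\label{bridgeland} The following hold.
\begin{itemize}
\item[(1)] The map $\pi:\Stab^\dagger(X)\to\calP_0^+$ is a covering.
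\item[(2)] Every point of $\Stab^\dagger(X)$ is moved into the closure of $U(X)$ by a composition of even shifts, functors $T_A^{\pm2}$ with $A$ a spherical bundle, and functors $T_{\calO_C(n)}^{\pm1}$ with $C$ a $(-2)$-curve. Two points in a fibre of $\pi$ differ by such a composition which acts trivially on $N$.
\item[(3)] Let $\sigma\in U(X)$, with $\calO_x$ of phase $1$. Then $\im\Omega=(0,\omega,b)$ with $\omega$ a real ample class. If $F$ is a $\mu_\omega$-semistable torsion-free sheaf with $Z(F)\in\bbR$, then $F[1]$ is semistable of phase $1$. Every stable object of phase $1$ is some $\calO_x$, or is $F[1]$ with $F$ a $\mu_\omega$-stable bundle.
\end{itemize}
\end{theorem}

The paper \cite{Br} is written over $\bbC$, and the ground field enters these proofs in two ways. The Torelli theorem is used to show that the group of covering transformations acts freely, which we have not asserted. The other input is the existence of a $\mu_H$-semistable sheaf with a given Mukai vector $v$ of positive rank with $v^2\ge-2$. This holds over $k$: lift $X$ together with $H$ and $c_1(v)$ to characteristic $0$ \cite[Appendix A]{LO}, and specialize a semistable sheaf, using the properness of the relative moduli space \cite{La}. See also \cite{MYY} for stability conditions on K3 surfaces over arbitrary fields.

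Tensor products with line bundles preserve $U(X)$, hence $\Stab^\dagger(X)$. The twist $T_{\calO_X}$ also preserves $\Stab^\dagger(X)$. Indeed, the ideal sheaves $I_x=T_{\calO_X}(\calO_x)[-1]$ are stable of the same phase for a general $\sigma\in U(X)$ near a large volume limit \cite[\S2]{MYY}, and then $T_{\calO_X}^{-1}\sigma\in U(X)$.

For a prime $q\ne p$ put
$$H_q=\bigoplus_i H^{2i}_{\text{\'et}}(X,\bbZ_q(i)),\qquad H_\crys=\bigoplus_iH^{2i}_\crys(X/W)(i-1).$$
With the Mukai pairing these are unimodular lattices of rank $24$, and $N\otimes\bbZ_q$ is primitive in $H_q$. A $k$-linear exact autoequivalence $\Phi$, always taken up to isomorphism, acts through the Mukai vector of its kernel by compatible isometries of $N$, $H_q$ and $H_\crys$, and it commutes with the Frobenius $F$ (see \cite[\S2]{LO}, and \cite[Lemma 10.6]{HuyFM} for integrality). Traces of algebraic correspondences are intersection numbers, so the characteristic polynomial of $\Phi$ is the same on all $H_q$ and on $H_\crys$.

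By Mazur's theorem the kernel of $H_\crys\to H^2(X,\calO_X)$ is $F^{-1}(pH_\crys)$. Hence $\Phi$ acts on $H^2(X,\calO_X)$, and we call $\Phi$ \emph{symplectic} if this action is trivial. For automorphisms this is the usual notion, by Serre duality. Since $N$ maps to zero in $H^2(X,\calO_X)$, spherical twists, even shifts and tensor products with line bundles are symplectic. For $\sigma\in\Stab^\dagger(X)$ let $\Aut_s(X,\sigma)$ be the group of symplectic autoequivalences fixing $\sigma$.

\begin{lemma}\label{faithful}
The group $\Aut_s(X,\sigma)$ is finite and acts faithfully on $H_\crys$.
\end{lemma}

\begin{proof}
It fixes a positive plane pointwise, so its image in $O(N)$ is finite. An element $\Phi$ acting trivially on $N$ is a covering transformation with a fixed point, hence it fixes all of $\Stab^\dagger(X)$. By Theorem \ref{bridgeland}(3) it permutes the sheaves $\calO_x$. So $\Phi=f_*(-\otimes L)$ for an automorphism $f$ and a line bundle $L$ \cite[Corollary 5.23]{HuyFM}, and $L$ is trivial because $v(\calO_X)$ is fixed. The automorphisms fixing an ample class form a finite group, and $\Aut(X)$ acts faithfully on crystalline cohomology \cite[Corollary 2.5]{Og}.
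\end{proof}

By the Tate conjecture \cite{MP}, either $X$ has finite height $h\le 10$ and $\rho\le22-2h$, or $X$ is supersingular and $\rho=22$. In the second case $A_N$ is a non-split quadratic space over $\bbF_p$ of dimension $2\sigma_0$, where $\sigma_0$ is the Artin invariant \cite[\S3]{Og}. For automorphisms, the next two lemmas go back to Nygaard \cite{Ny} and Jang \cite{Ja}; see also \cite[Theorem 3.1]{OS}.

\begin{lemma}\label{ss}
If $X$ is supersingular, a symplectic autoequivalence $\Phi$ acts trivially on $A_N$.
\end{lemma}

\begin{proof}
We have $N\otimes W\subset H_\crys\subset N^*\otimes W$. Put $\calK=H_\crys/(N\otimes W)\subset A_N\otimes k$ and $\varphi=1\otimes\mathrm{Frob}$. By \cite[\S3]{Og}, the space $\calK\cap\varphi\calK\cap\dots\cap\varphi^{\sigma_0-1}\calK$ is a line $ke$, and the vectors $\varphi^ie$, $0\le i<2\sigma_0$, form a basis of $A_N\otimes k$. Since $\Phi$ preserves $\calK$ and commutes with $\varphi$, there is $\zeta\in k^*$ with $\Phi(\varphi^ie)=\zeta^{p^i}\varphi^ie$. The line $H^2(X,\calO_X)$ is a quotient of $\calK$, so one of these eigenvalues is $1$. Hence $\zeta=1$.
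\end{proof}

If $X$ has finite height $h$, there is a slope decomposition
$$H_\crys=H_{<1}\oplus(H_p\otimes_{\bbZ_p}W)\oplus H_{>1}.$$
Here $H_{<1}=H^2(X,W\calO_X)$ is the Dieudonn\'e module of the formal Brauer group, $H_{>1}$ is its dual, and $H_p=\{x: Fx=px\}$ is a unimodular $\bbZ_p$-lattice containing $N\otimes\bbZ_p$ primitively \cite[II.5, II.7.2]{Il}.

\begin{lemma}\label{finite}
Assume that $X$ has finite height $h$. Let $G\subset\Aut_s(X,\sigma)$, and let $G_0$ be the kernel of the action of $G$ on $H_{<1}$.
\begin{itemize}
\item[(1)] Either $G=G_0$, or $G/G_0$ has order $p$ and $p-1$ divides $h$.
\item[(2)] For every prime $q$, including $q=p$, the group $G_0$ acts trivially on $T_q=N^\perp\subset H_q$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The endomorphism ring of $H_{<1}$ is the maximal order in a central division algebra of degree $h$ over $\bbQ_p$. It acts on $H_{<1}/VH_{<1}=H^2(X,\calO_X)$ through its residue field. So $G/G_0$ consists of principal units and is a $p$-group. A finite $p$-subgroup of a division algebra is cyclic for odd $p$, and if its order is $p^m>1$, then $p^{m-1}(p-1)$ divides $h$. Since $h\le10$, this forces $m=1$.

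(2) Let $\Phi\in G_0$ have order $n$. Its characteristic polynomial on $N^\perp$ does not depend on the cohomology theory, so it is enough to treat one prime $q\ne p$. The projector $e=1-\frac1n\sum_i\Phi^i$ is an algebraic correspondence, and its image on crystalline cohomology has pure slope $1$. Spread out $X$, the generators of $\NS(X)$ and the kernel of $\Phi$ over a smooth connected $\bbF_p$-scheme $B$. After shrinking $B$, the image of $e$ has pure slope $1$ at every point.

At a closed point of $B$, the characteristic polynomial of Frobenius on $e(H_q\otimes\bbQ)$ has rational coefficients and can be computed in any of the cohomology theories \cite{KM}. Its roots therefore have absolute value $1$ at all places, so they are roots of unity, of bounded order. By Chebotarev's theorem the same holds for every element of $\pi_1(B)$. The open subgroup acting trivially on $H_q/q^2H_q$ then acts unipotently on the image of $e$. If $e(T_q\otimes\bbQ)\ne0$, this subgroup fixes a nonzero vector in it, by Kolchin's theorem. This contradicts the Tate conjecture over finitely generated fields \cite[Theorem 1]{MP}.
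\end{proof}

For supersingular $X$ we put $G_0=G$. Call $(G,S)$ an \emph{admissible pair} if $S$ is a positive definite even lattice of rank $d\le22$, the group $G$ is a subgroup of $O(S)$ with $S^G=0$, and
\begin{itemize}
\item[(A1)] $S$ has no roots;
\item[(A2)] $G$ acts trivially on $A_S$;
\item[(A3)] $\ell_q(S)\le24-d$ for all primes $q\ne p$.
\end{itemize}
If a group $G$ acts on a lattice $L$ and trivially on $A_L$, it acts trivially on $A_{L_G}$, because $L^*\to (L_G)^*$ is surjective. The same surjection gives
\begin{equation}\label{length}
\ell_q(L_G)\le\ell_q(L)+\rank L^G.
\end{equation}
In particular, if $(G,S)$ is admissible, so is $(G',S_{G'})$ for each subgroup $G'\subset G$.

\begin{proposition}\label{pair}
Let $G\subset\Aut_s(X,\sigma)$ and $S=N_{G_0}(-1)$. Then $(G_0,S)$ is an admissible pair, and $\rank S\le\rho$.
\end{proposition}

\begin{proof}
By Lemmas \ref{faithful} and \ref{finite}, $G_0$ acts faithfully on $N$. The lattice $N_{G_0}$ is orthogonal to $\pi(\sigma)\in\calP_0^+$, so it is negative definite of rank at most $\rho$ and has no roots. If $q\neq p$, or if $X$ has finite height, $N_{G_0}\otimes\bbZ_q$ is the coinvariant lattice of the unimodular lattice $H_q$. This gives (A3), and (A2) at these primes. The remaining case of (A2) follows from Lemma \ref{ss}.
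\end{proof}

\section{Subgroups of order a power of the characteristic}

We use the following facts about $\Co$ from \cite{ATLAS}. It is perfect, so its elements have determinant $1$. It has no element of order $p^2$ for $p\ge5$. For an element $g$ of prime order with $\Lambda^g\ne0$, the possibilities are these.
\begin{equation}\label{ranks}
\begin{array}{|l||c|c|c|c|c|c|}
\hline
\text{order of }g&2&3&5&7&11&23\\ \hline
\rank\Lambda_g&8,12,16&12,16,18&16,20&18&20&22\\ \hline
\end{array}
\end{equation}

For a free $\bbZ$-module $S$ of finite rank put $D(S)=S\otimes\bbQ_p/\bbZ_p$. If $S$ is a lattice and $G$ acts trivially on $A_S$, then the $p$-part of $A_S$ is a subgroup of $D(S)^G$.

\begin{lemma}\label{bound}
Let a finite group $G$ act on $S$ with $S^G=0$, and let $P$ be a Sylow $p$-subgroup. Then $D(S)^G$ embeds in $D(S/S^P)^P$ and is generated by at most $\rank(S/S^P)/(p-1)$ elements.
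\end{lemma}

\begin{proof}
An element $x$ in the kernel of $D(S)^G\to D(S/S^P)$ is the class of some $y\in S^P\otimes\bbQ_p$. The sum $\sum_{g\in G/P}gy$ is $G$-invariant, hence zero. So $[G:P]x=0$, and $x=0$.

Filter $S/S^P$ by primitive $P$-submodules whose successive quotients $M$ are irreducible over $\bbQ$. The group $P$ acts nontrivially on each $M$. A central element $z$ of order $p$ in its image has no fixed vector, and makes $M$ a $\bbZ[\zeta_p]$-module. Then $D(M)^z\cong M/(1-z)M$ has dimension $\rank M/(p-1)$ over $\bbF_p$. The bound follows because taking invariants is left exact.
\end{proof}

\begin{lemma}\label{sylow}
Let $P\subset\Co$ be a nontrivial $p$-group with $\Lambda^P\ne0$. Then either $|P|=p$, or $p=5$, $\rank\Lambda_P=20$ and $P$ is the elementary abelian group $5^2$ or the extraspecial group $5^{1+2}$ of exponent $5$. In all cases $P$ has a unique central subgroup $Z$ of order $p$ with $\Lambda^Z=\Lambda^P$.
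\end{lemma}

\begin{proof}
The group $P$ has exponent $p$. Let $E\cong(\bbZ/p)^e$ be a maximal abelian normal subgroup. The space $\Lambda_E\otimes\bbQ$ is a sum of $m\le23/(p-1)$ irreducible representations, each with kernel a hyperplane of $E$. This presents $E$ as a linear code of length $m$ in which $g$ has weight $\rank\Lambda_g/(p-1)$. If $w$ is the minimal weight, the Singleton bound gives $e\le m-w+1$. By \eqref{ranks}, either $e=1$, or $p=5$, $m=5$ and $e=2$. In the second case the five kernels are distinct lines of $E$, and the sixth line is the only one without fixed vectors in $\Lambda_E$. This proves the lemma if $P=E$.

Since $E$ is its own centralizer, $P/E\subset \mathrm{GL}_e(\bbF_p)$. So $P\ne E$ forces $P\cong5^{1+2}$. A faithful rational representation of this group has a summand of dimension $20$ on which the centre has no fixed vector. The complement of this summand in $\Lambda_P\otimes\bbQ$ has dimension at most $3$, so it is zero.
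\end{proof}

\begin{corollary}\label{elementary}
If $G\subset\Co$ and $\Lambda^G\ne0$, the $p$-part of $A_{\Lambda^G}$ is killed by $p$.
\end{corollary}

\begin{proof}
Put $S=\Lambda_G$, so that $A_S\cong A_{\Lambda^G}$. By Lemma \ref{bound} the $p$-part embeds in $D(S/S^P)^P$. This group is zero if $P=1$. Otherwise $Z$ has no fixed vector in $S/S^P$, and $D(S/S^P)^Z$ is killed by $p$.
\end{proof}

\section{Embeddings in the Conway group}

The next lemma extends the argument of \cite{GHV}, \cite{Huy} to lattices with roots. We do not claim that the embedding in (1) is primitive, a point which needs a separate argument (see \cite[\S4]{OS}) and which we will not use.

\begin{lemma}\label{conway}
Let $(G,S)$ be an admissible pair of rank $d$. Let $S'\supset S$ be an even overlattice of $p$-power index with $\ell_p(S')\le25-d$.
\begin{itemize}
\item[(1)] If $S'$ has no roots, there is an embedding $G\subset\Co$ such that $S$ is $G$-isometric to a sublattice of finite index in $\Lambda_G$.
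\item[(2)] If $S'$ has roots, there is a homomorphism $G\to\Co$ whose kernel is a $p$-group and for which $\rank\Lambda^G\ge25-d$.
\end{itemize}
\end{lemma}

\begin{proof}
By (A2), $G$ preserves $S'$ and acts trivially on $A_{S'}$. We have $\ell_q(S')<26-d$ for all $q$, so $S'(-1)$ embeds primitively in $L=\mathrm{II}_{1,25}$ \cite[Corollary 1.12.3]{Ni}. Extend the action of $G$ to $L$ by the identity on the orthogonal complement.

The group of isometries of $L$ preserving the positive cone is the semidirect product of the Weyl group and the stabilizer $\Gamma$ of a chamber. By Conway's theorem \cite[Chapter 27]{CS}, $\Gamma$ fixes a primitive isotropic vector $w$ with $w^\perp/\bbZ w\cong\Lambda(-1)$, and $\Gamma\cong\Lambda\rtimes\Co$.

Let $R$ be the set of roots of $S'(-1)$, with Weyl group $W(R)$. Let $x$ be a general vector of the positive cone in $L^G\otimes\bbR$. The roots orthogonal to $x$ are those of $R$. Choose the chamber so that its closure contains $x$. Since $W(R)$ permutes such chambers simply transitively, the projection $\gamma:G\to\Gamma$ satisfies $\gamma(g)\in W(R)g$. So $\gamma(G)$ fixes $L^G$ and the sum of the positive roots of $R$, and $\ker\gamma=G\cap W(R)$.

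The finite group $\gamma(G)$ injects into $\Co$. It fixes $w$ and a rational vector not orthogonal to $w$. Hence $L\otimes\bbQ$ is, as a $\gamma(G)$-space, the sum of $\Lambda(-1)\otimes\bbQ$ and a fixed plane. Since $\rank L^G=26-d$, this gives the inequality in (2). If $R$ is empty, then $\gamma(g)=g$, and $L_G=S'(-1)$ lies in $w^\perp$ and maps isometrically onto a sublattice of finite index in $\Lambda_G(-1)$. This proves (1).

Finally, suppose that $g\in G\cap W(R)$ has order $n>1$ prime to $p$. The pointwise stabilizer of a subspace in a finite reflection group is generated by reflections. So there is a root $\alpha\in S'$ orthogonal to the fixed space of $g$. Then $\sum_{i=1}^n g^i\alpha=0$, while $g^i\alpha\equiv\alpha \bmod S$ by (A2). Thus $n\alpha\in S$. As $S'/S$ is a $p$-group, $\alpha\in S$, which contradicts (A1).
\end{proof}

\begin{corollary}\label{easy}
The conclusion of Lemma \ref{conway}\textup{(1)} holds whenever $\ell_p(S)\le25-d$. This is the case if $p\ge7$, if $p\nmid|G|$, if $d\le20$, or if $G$ is a $p$-group.
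\end{corollary}

\begin{proof}
Take $S'=S$. By Lemma \ref{bound}, $\ell_p(S)\le d/(p-1)$, and $\ell_p(S)=0$ if $p\nmid|G|$. If $G$ is a $5$-group, then $4$ divides $d$, so $d\le20$.
\end{proof}

In the remaining cases we use the Higman--Sims group. It is the pointwise stabilizer in $\Co$ of a rank $2$ lattice of determinant $20$ \cite[Chapter 10]{CS}. So $\HS$ and all its subgroups satisfy $(C_5)$. It contains $U_3(5){:}2$ and $(5{:}4)\times\mathfrak A_5$ \cite{ATLAS}.

\begin{proposition}\label{five}
Let $(G,S)$ be an admissible pair with $\ell_p(S)>25-d$. Then $p=5$, and either $G$ embeds in $\Co$ with $\rank\Lambda^G\ge3$, or $G$ embeds in $\HS$, or the conclusion of Lemma \ref{conway}\textup{(1)} holds.
\end{proposition}

\begin{proof}
By Corollary \ref{easy} we have $p=5$, and $\ell_5(S)\ge4$ since $d\le 22$. Let $S'$ be a maximal even overlattice of $5$-power index. Then $A_{S'}$ has no isotropic element of order $5$, so $\ell_5(S')\le2$ and Lemma \ref{conway} applies. We are done unless $G$ has a nontrivial normal $5$-subgroup, which we now assume.

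By Corollary \ref{easy}, every $5$-subgroup of $G$ and every subgroup of order prime to $5$ embeds in $\Co$ with the same rational coinvariant representation. So \eqref{ranks} and Lemma \ref{sylow} apply to their actions on $S$. In particular $G$ has a normal subgroup $Z=\langle z\rangle$ of order $5$, and
\begin{equation}\label{eight}
\rank S_g\ge8\quad\text{for all } g\ne1.
\end{equation}
Let $C$ be the centralizer of $Z$, so that $G/C\subset\bbF_5^*$. The quotient $M=S/S^Z$ is a $\bbZ[\zeta_5]$-module of rank $m=4$ or $5$, and $\rank S^Z\le22-4m$. Put $\bar M=D(M)^Z$. As a $C$-module it is isomorphic to $M/(1-z)M$. If $g\in C$ has order prime to $5$, then
\begin{equation}\label{lift}
\rank M^g=4\dim\bar M^g,
\end{equation}
because averaging over $g$ splits $M\otimes\bbZ_5$.

\medskip\noindent
Step 1: the Sylow $5$-subgroup of $G$ is normal.

Consider the exact sequence
$$0\to D(S^Z)^G\to D(S)^G\to\bar M^G.$$
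The middle group needs at least $4$ generators. By Lemma \ref{bound} the first needs at most $5-m$. Hence $\dim\bar M^G\ge m-1$. Let $P$ be the kernel of the action of $C$ on $\bar M/\bar M^G$. Its index in $C$ divides $4$. An element $g\in P$ of order prime to $5$ acts trivially on $\bar M$, hence on $M$ by \eqref{lift}. Then $\rank S_g\le6$, and $g=1$ by \eqref{eight}. So $P$ is the unique Sylow $5$-subgroup of $C$, and therefore of $G$.

\medskip\noindent
Step 2: the structure of $G$.

Now choose $Z$ to be the central subgroup of $P$ with $S^Z=S^P$ given by Lemma \ref{sylow}. By uniqueness it is normal in $G$. With this choice Lemma \ref{bound} gives $\dim\bar M^G\ge4$. If $g\in C$ has order prime to $5$, then $\rank S_g\le22-16$ by \eqref{lift}, so $g=1$. Thus $C=P$ and $G=P\rtimes\langle t\rangle$, where $\langle t\rangle$ acts faithfully on $Z$. If $P=Z$, then $G\subset5{:}4\subset\HS$.

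Assume $P\ne Z$, so that $m=5$ and $\rank S^Z\le2$. Suppose $t$ has order $4$. It permutes the four eigenspaces of $z$ cyclically, so $M\otimes\bbC$ is the sum of five regular representations of $\langle t\rangle$. Hence $t$ has determinant $-1$ on $M$. Its determinant on $S$ is $1$, so it has determinant $-1$ on $S^Z$, and $t^2$ is trivial on $S^Z$. Then $\rank S_{t^2}=10$, which contradicts \eqref{ranks}.

So $t=1$, or $t$ is an involution inverting $Z$. Let $B=5^{1+2}{:}2$ be the extension in which the involution has eigenvalues $1$ and $-1$ on the central quotient. An involution of $5^{1+2}$ inverting the centre has these eigenvalues and is unique up to conjugacy, so $G\subset B$ if $P=5^{1+2}$. The preimages of the two eigenlines show that $G\subset B$ also if $P=5^2$. Finally, $B$ is the subgroup of $U_3(5){:}2\subset\HS$ generated by the upper unitriangular matrices and the field automorphism.
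\end{proof}

It remains to consider groups which act nontrivially on the formal Brauer group.

\begin{proposition}\label{brauer}
In the situation of Lemma \ref{finite}, assume $G\ne G_0$. Then $G$ satisfies $(C_p)$.
\end{proposition}

\begin{proof}
We have $p\le 11$, and $S=N_{G_0}(-1)$ has rank $d\le\rho\le22-2(p-1)$. By Corollary \ref{easy}, $G_0\subset\Co$ with $\rank\Lambda^{G_0}=24-d\ge2p$. The pointwise stabilizers of fixed lattices of rank at least $10$ are entries 1--9 of \cite[Table 1]{HM}. They show that $G_0=1$ if $p=11$, that $|G_0|\le2$ if $p=7$, and that for $p=5$ the group $G_0$ is one of
$$1,\quad 2,\quad 3,\quad 4,\quad 2^2,\quad \mathfrak S_3,\quad 2^3.$$
In all cases $p$ divides neither $|G_0|$ nor $|\Aut(G_0)|$, so $G=G_0\times\langle g\rangle$ with $g$ of order $p$. The cyclic groups of orders $11$ and $14$ lie in $M_{23}$ with $4$ orbits, which settles $p=11$ and $p=7$. If $p=5$ and $G_0\ne2^3$, then $G\subset(5{:}4)\times\mathfrak A_5\subset\HS$.

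Suppose $G_0=2^3$. This is entry 6 of the table, so $d=\rho=14$, $h=4$, and $\ell_2(\Lambda_{G_0})=8$. Since $A_{\Lambda_{G_0}}$ is a subquotient of $A_S$, we get $\ell_2(S)\ge8$. As the fixed lattice has rank $10$, all seven involutions have trace $8$ on $\Lambda$, so each nontrivial character of $G_0$ occurs twice in $S\otimes\bbQ$. The element $g$ preserves these rational planes, so it acts trivially on them. It also fixes $N^{G_0}$, which has rank $2$ and spans the plane of $\pi(\sigma)$. Thus $g$ is trivial on $N$. It has no fixed vector on $H_{<1}\oplus H_{>1}$, which has rank $8$. Hence $N\otimes\bbZ_2$ is the fixed lattice of an isometry of odd order of $H_2$, and so it is unimodular. Now \eqref{length} gives $\ell_2(S)\le2$, a contradiction.
\end{proof}

\section{The main theorem}

Let $X_0$ be the superspecial K3 surface over $k$ and $N_0$ its Mukai lattice. It is even of signature $(2,22)$, and its discriminant form is the anisotropic plane over $\bbF_p$. These properties determine $N_0$, and $\NS(X_0)$ contains a hyperbolic plane \cite[Corollaries 1.13.3, 1.13.5]{Ni}.

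\begin{lemma}\label{generate}
Let $g\in O(N_0)$ act trivially on $A_{N_0}$ and preserve the orientation of positive planes. Then $g$ is induced by a symplectic autoequivalence preserving $\Stab^\dagger(X_0)$. Such isometries act transitively on the isotropic vectors $w$ with $(w,N_0)=\bbZ$.
\end{lemma}

\begin{proof}
We use \cite[Propositions 3.3, 3.4]{GHS}. Let $L=U\oplus L_1$ be an even lattice, unimodular at $2$ and $3$ and of rank at least $6$, where $U$ is a hyperbolic plane and $L_1$ contains another one. Then the isometries of determinant $1$ and real spinor norm $1$ which are trivial on $A_L$ are generated by the Eichler transvections attached to the two isotropic generators of $U$. This group is transitive on the vectors $w$ of a given square with $(w,L)=\bbZ$.

In $N_0$ the transvections attached to $(0,0,1)$ are induced by tensor products with line bundles. The twist $T_{\calO_{X_0}}$ acts by $(r,l,s)\mapsto(-s,l,-r)$. It has determinant $-1$, preserves the orientation, and conjugates these transvections into those attached to $(1,0,0)$.
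\end{proof}

\begin{proposition}\label{switch}
Let $G\subset\Co$ be as in $(C_p)$. Then $\Lambda_G(-1)$ embeds primitively in $N_0$.
\end{proposition}

\begin{proof}
Put $K=\Lambda^G(-1)$ and $r=\rank K$. By Corollary \ref{elementary}, $K\otimes\bbZ_p=K_0\oplus K_1(p)$ with $K_0$ and $K_1$ unimodular. Let $A$ be the anisotropic unimodular $\bbZ_p$-lattice of rank $2$, and let $\varepsilon$ be a non-square unit. Then $K\otimes\bbZ_p$ has an orthogonal summand $\Pi$ from the first row of the following table, where $u,u'$ are units.
$$
\begin{array}{|l||c|c|c|}
\hline
\Pi&A&A(p)&\langle u\rangle\oplus\langle pu'\rangle\\ \hline
\Pi'&A(p)&A&\langle\varepsilon u\rangle\oplus\langle\varepsilon pu'\rangle\\ \hline
\end{array}
$$
Indeed, if $K_0$ and $K_1$ are both nonzero we are in the third case. Otherwise we use the hypothesis if $r=2$, and if $r\ge3$ the fact that a unimodular lattice of rank at least $3$ has $A$ as a summand.

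In each case $\Pi'$ is obtained by scaling $\Pi$ by an element which is not a norm from $\bbQ_p(\sqrt{-\det\Pi})$. So over $\bbQ_p$ the two planes have the same determinant and opposite Hasse invariants. The real forms of signatures $(0,r)$ and $(2,r-2)$ are related in the same way. Making both changes preserves the product formula. By the existence theorem for rational quadratic forms \cite[IV, Proposition 7]{Se}, there is therefore an even lattice $K'$ of signature $(2,r-2)$ with
$$K'\otimes\bbZ_p\cong\Pi'\oplus\Pi^\perp,\qquad K'\otimes\bbZ_q\cong K\otimes\bbZ_q\quad(q\ne p).$$

The discriminant forms can be written as $q_K=q_\Pi\oplus q''$ and $q_{K'}=q_{\Pi'}\oplus q''$, and the discriminant form of $\Lambda_G(-1)$ is $-q_K$. Glue $K'$ and $\Lambda_G(-1)$ along $q''$. We obtain an even lattice of signature $(2,22)$ which contains both primitively and has discriminant form $-q_\Pi\oplus q_{\Pi'}$. In all three cases this form is the anisotropic plane over $\bbF_p$. So the lattice is $N_0$.
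\end{proof}

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic $p\ge5$. For a finite group $G$ the following are equivalent.
\begin{itemize}
\item[(1)] $G$ is isomorphic to a subgroup of $\Aut_s(X,\sigma)$ for some K3 surface $X$ over $k$ and some $\sigma\in\Stab^\dagger(X)$.
\item[(2)] The same holds with $X=X_0$.
\item[(3)] $G$ satisfies $(C_p)$.
\end{itemize}
Moreover, if $p\nmid|G|$ and $G$ has no embedding in $\Co$ with $\rank\Lambda^G\ge4$, then the surface in \textup{(1)} must be $X_0$.
\end{theorem}

\begin{proof}
Assume (1). By Proposition \ref{brauer} we may assume $G=G_0$. Let $(G,S)$ be the admissible pair of Proposition \ref{pair}. By Corollary \ref{easy} and Proposition \ref{five}, we may further assume that $G\subset\Co$ and $S\otimes\bbQ\cong\Lambda_G\otimes\bbQ$. Then $\rank\Lambda^G=24-d\ge2$, and only the case $d=22$ needs an argument.

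In this case $X$ is supersingular and $\det N$ is a square. So the planes $N^G$ and $\Lambda^G$ have the same determinant modulo squares. If $p$ split in $\bbQ(\sqrt{-\det\Lambda^G})$, both would be hyperbolic over $\bbQ_p$, and we would have $N\otimes\bbQ_p\cong\Lambda(-1)\otimes\bbQ_p$. But the Witt class of the $p$-part of the discriminant form depends only on the quadratic space over $\bbQ_p$. It is zero for $\Lambda$, and nonzero for $N$ because $A_N$ is non-split. This proves (3).

Assume (3). Embed $\Lambda_G(-1)$ in $N_0$ by Proposition \ref{switch}, with orthogonal complement $K'$. Since $G$ is trivial on $A_{\Lambda_G}$, its action extends to $N_0$ by the identity on $K'$, and this action is trivial on $A_{N_0}$. Choose a general $\Omega\in K'\otimes\bbC$ which spans a positive plane with the right orientation. Then $\Omega^\perp\cap N_0=\Lambda_G(-1)$ has no roots, so $\Omega=\pi(\sigma)$ for some $\sigma\in\Stab^\dagger(X_0)$.

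By Lemma \ref{generate}, each $g\in G$ is induced by a symplectic autoequivalence $\Phi$ preserving $\Stab^\dagger(X_0)$. The points $\Phi\sigma$ and $\sigma$ lie in the same fibre of $\pi$. By Theorem \ref{bridgeland}(2) we can correct $\Phi$ so that it fixes $\sigma$, stays symplectic and still induces $g$. Thus $G$ lies in the image of $\Aut_s(X_0,\sigma)\to O(N_0)$. This map is injective by Lemma \ref{faithful}, since $\rho=22$. This proves (2), which implies (1).

Under the hypotheses of the last assertion, $G=G_0$ by Lemma \ref{finite}, and $d\ge21$ by Corollary \ref{easy}. So $X$ is supersingular. Since $p\nmid|G|$, the lattice $N\otimes\bbZ_p$ is the direct sum of its fixed and coinvariant parts, and the latter is unimodular by Lemma \ref{bound}. Hence $2\sigma_0\le24-d\le3$.
\end{proof}

\section{Examples}

\medskip\noindent
{\it Sporadic groups}

\medskip
Recall that a triangle of type $abc$ in $\Lambda$ consists of three vectors of squares $2a$, $2b$, $2c$ with sum zero. Conway determined the pointwise stabilizers of the small triangles \cite[Chapter 10]{CS}.

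\begin{corollary}\label{sporadic}
Each group in the following table is contained in some $\Aut_s(X,\sigma)$ in characteristic $p\ge5$ exactly for the primes shown.
\begin{center}
\smallskip
\textup{\begin{tabular}{|l||c|c|l|}
\hline
$G$&triangle&$\det$&primes\\ \hline
$U_6(2)$&$222$&$12$&$p\equiv2 \bmod 3$\\ \hline
$\McL$&$322$&$15$&$p=5$, or $p\equiv7,11,13,14\bmod15$\\ \hline
$\HS$&$332$&$20$&$p=5$, or $p\equiv11,13,17,19\bmod20$\\ \hline
$M_{23}$&$432$&$23$&$p=23$, or $p$ a non-square modulo $23$\\ \hline
\end{tabular}}
\smallskip
\end{center}
A group $\Aut_s(X,\sigma)$ of order divisible by $p$ exists if and only if $p\in\{5,7,11,23\}$.
\end{corollary}

\begin{proof}
The primes shown are those which do not split in $\bbQ(\sqrt{-\det})$. Each of the four groups has a single nontrivial irreducible character of degree at most $24$, and its degree is $22$ \cite{ATLAS}. So $\rank\Lambda^G=2$ for every embedding in $\Co$. The invariant form on $\Lambda_G\otimes\bbQ$ is unique up to a scalar and has even rank. Hence the square class of $\det\Lambda^G=\det\Lambda_G$ does not depend on the embedding, and Theorem \ref{main} applies. The last assertion follows from \eqref{ranks} and the last row.
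\end{proof}

\medskip\noindent
{\it Automorphisms of moduli spaces}

\medskip
Under an additional condition the groups act on projective varieties. Over $\bbC$ the corresponding construction is due to Huybrechts \cite{Huy}.

\begin{theorem}\label{moduli}
Let $G\subset\Co$ be as in $(C_p)$, and assume that $A_{\Lambda^G}$ is generated by fewer than $\rank\Lambda^G$ elements. Then $G$ acts faithfully on a smooth projective moduli space of stable vector bundles on $X_0$, preserving its symplectic form.
\end{theorem}

\begin{proof}
Keep the notation of the proof of Theorem \ref{main}. Let $\bar K$ be the projection of $N_0$ to $K'\otimes\bbQ$. The group $\bar K/K'$ embeds in $A_{\Lambda_G}$, so it has fewer than $\rank K'$ generators. Hence some $v\in K'$ is primitive in $\bar K$. At the primes dividing $[\bar K:K']$ this is a congruence condition, so we may also take $v^2>0$.

Choose $\Omega=-v+iy$, where $y\in K'\otimes\bbR$ is a general positive vector orthogonal to $v$, with the sign given by the orientation. The classes in $N_0$ with real central charge form the lattice $\bbZ v\oplus\Lambda_G(-1)$. So $\Omega^\perp\cap N_0=\Lambda_G(-1)$, and $G\subset\Aut_s(X_0,\sigma)$ as before. Every real value of $Z$ is a multiple of $Z(v)$. Therefore all semistable objects of class $v$ and phase $1$ are stable. They are permuted by $G$, and their set does not change under a small deformation of $\sigma$ keeping $Z(v)$ real \cite[\S9]{Br}.

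We identify these objects with bundles by the method of \cite[\S7]{BM}. By weak approximation, the isotropic vectors $w$ with $(w,N_0)=\bbZ$ span a dense set of real isotropic lines. Choose $w$ whose line is very close to an irrational isotropic line in $y^\perp$. Then $|(v,w)|$ is large. The saturation $L$ of $\bbZ v+\bbZ w$ contains no root $s$. For otherwise $L=\bbZ s+\bbZ w$, and for $v=as+bw$ the equation $v^2=2a(b(s,w)-a)$ would bound $a$ and $(s,w)$, hence $(v,w)$. Move $y$ slightly to a general vector orthogonal to $L$, and choose the sign of $w$ so that $Z(w)<0$.

By Lemma \ref{generate} and Theorem \ref{bridgeland}(2), after an autoequivalence we have $w=(0,0,1)$ and the deformed stability condition lies in the closure of $U(X_0)$. The stable factors of $\calO_x$ have classes in $L$. These have non-negative square, as $L$ has no roots, and they lie in one half of the cone of such vectors. Their sum $w$ is primitive and isotropic, so there is only one factor. Thus we are in the open set $U(X_0)$, and we may move $y$ further to a rational vector orthogonal to $L$. By Theorem \ref{bridgeland}(3), our objects are now, up to shift, exactly the $\mu_H$-semistable torsion-free sheaves with a fixed primitive Mukai vector, for some ample $H$, and all of them are $\mu_H$-stable bundles.

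Their moduli space $Y$ is a smooth projective symplectic variety of dimension $v^2+2$, and the Mukai homomorphism identifies $v^\perp\subset H_q\otimes\bbQ$ with $H^2_{\text{\'et}}(Y,\bbQ_q(1))$ for $q\ne p$ \cite[\S4]{FL}. Fourier--Mukai functors act on families, so $G$ acts on $Y$. The Mukai homomorphism is equivariant, so this action is faithful.

The symplectic form is given by the Serre duality pairing on $\Ext^1(E,E)$. By the uniqueness of Serre duality, an autoequivalence $\Phi$ multiplies it by a constant independent of the simple object $E$. On the family $\Phi(\calO_x)$ the form is the component in $H^2(\calO)\otimes H^0(\Omega^2)$ of the second Chern character of the kernel \cite[Chapter 10]{HL}. So the constant is $1$ when $\Phi$ is symplectic.
\end{proof}

\begin{example}
The fixed lattice of $\McL$ has rank $2$ and discriminant group $\bbZ/15$. Hence for each prime in the second row of Corollary \ref{sporadic}, this simple group of order $898{,}128{,}000$ acts by symplectic automorphisms on a smooth projective symplectic variety in characteristic $p$.
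\end{example}

\end{document}
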